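\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The range of masses of ground states for Schr\"odinger equations with strongly singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the energy of the equation
$$
i\frac{\partial \psi}{\partial t}+\Delta\psi-V(|y|)\psi-W'(|\psi|)\frac{\psi}{|\psi|}=0,
\qquad x=(y,z)\in\R^k\times\R^{N-k},
$$
among cylindrically symmetric functions of given $L^2$ norm. For a non-increasing potential vanishing at infinity we prove that, with the possible exception of two values of the norm, the infimum is achieved if and only if it is negative and finite. The nonlinear term may have arbitrary growth at infinity, provided that it has a subcritical bound on one side. We estimate the two thresholds explicitly. This gives the optimal growth exponent for $V=|y|^{-\alpha}$, which is larger than $2+\frac4N$ for $\alpha>2$ and can exceed the Sobolev exponent. For power-like $W$ it gives necessary and sufficient conditions on $V$ for existence at all large masses, and at all masses. Monotonicity of $V$ is not needed for existence when $k<N$, and an example shows that it cannot be dropped when $k=N$.
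\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and $2\le k\le N$, and split the points of $\R^N$ as $x=(y,z)\in\R^k\times\R^{N-k}$. Standing waves $\psi=u(x)e^{-i\lambda t}$ of a nonlinear Schr\"odinger equation with a cylindrical potential correspond to solutions of
\begin{equation}\label{ell}
-\Delta u+V(|y|)\,u+W'(u)=\lambda u .
\end{equation}
For $k=2$ the same equation describes vortices $\psi=u(x)e^{i(\ell\theta(y)-\lambda t)}$, where $\theta(y)$ is the polar angle, and then $V$ includes the centrifugal term $\ell^2/|y|^2$ (see \cite{BBR}, \cite{BR08}). The ground states of mass $\rho^2$ are the minimizers of
\begin{equation}\label{func}
J(u):=\int_{\R^N}\left(\frac12|\nabla u|^2+\frac12V(|y|)\,u^2+W(u)\right)dx
\end{equation}
among the cylindrically symmetric functions in $B_\rho:=\set{\|u\|_2=\rho}$.

Bellazzini and Bonanno \cite[Theorem 2.1]{BB} obtained ground states for all sufficiently large $\rho$. Their potential is non-increasing and vanishes at infinity, $W$ is $C^1$ and negative somewhere, $|W'|$ has Sobolev subcritical growth, and $W(s)\ge-C(s^2+|s|^\gamma)$ with $\gamma<2+\frac4N$. For $V\equiv0$, Shibata \cite{Sh} and Jeanjean and Lu \cite{JL} proved that a single threshold separates existence from non-existence, and gave conditions for it to vanish. They too work below the exponent $2+\frac4N$. For cylindrical potentials of Hardy type, the mass subcritical and critical cases are studied in \cite{BS}, and the at least critical case in \cite{BMS}. It is also known, for problems with no constraint on the mass, that symmetry together with a potential $|y|^{-\alpha}$ changes the range of the Sobolev embeddings and can allow supercritical growth (see \cite{BR06}, \cite{SWW}, \cite{BGR}).

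Our aim is to find out exactly when the conclusion of \cite{BB} holds, and for which $\rho$. For all the potentials of \cite{BB} we show that there are two thresholds $0\le\rho_*\le\rho^*\le\infty$. The infimum is zero and not achieved below $\rho_*$, it is achieved between $\rho_*$ and $\rho^*$, and it is $-\infty$ above $\rho^*$. Here $W$ is only continuous and there is no mass subcriticality assumption. In particular, if $W$ has constant sign for large $s$, its growth is unrestricted. We bound both thresholds by explicit expressions in $V$ and $W$. For $V=|y|^{-\alpha}$ with $\alpha\ge2$ it turns out that the optimal replacement for $2+\frac4N$ is
\begin{equation}\label{palpha}
p_\alpha:=2+\frac{4\alpha}{(N-k+1)\alpha+2(k-1)} .
\end{equation}
We also prove that the monotonicity of $V$ can be removed from the theorem of \cite{BB} if and only if $k<N$.

In this generality the nonlinear term need not be finite on the energy space, and we have no coercivity or Brezis--Lieb splitting to start from. The main step is to replace a minimizing sequence by a uniformly bounded one. Truncating at a high level is too expensive when $V$ is strongly singular. We therefore fold the graph of $u$ back to zero, and we estimate the part that has been removed by using only the finiteness of the infimum. The other tools are classical: the level set iteration of De Giorgi and Stampacchia \cite{Sta}, weighted estimates in the spirit of Strauss \cite{St}, and concentration-compactness \cite{Li}, with dichotomy excluded by dilations as in \cite{BB}, \cite{Sh}, \cite{JL}.

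Section \ref{problem} contains the assumptions and the statements, and the main proofs occupy Sections \ref{proof1}--\ref{proof3}. Power-like terms and vortices are treated in Section \ref{appl}.

\section{The elliptic problem}\label{problem}

We write $d:=N-k+1$, $2^*:=\frac{2N}{N-2}$ and $W^-:=\max\{-W,0\}$. The following conditions will be used.
\begin{itemize}
\item For the potential $V:(0,\infty)\to[0,\infty)$:
\begin{gather}
V\text{ is locally integrable on }(0,\infty); \tag{\textbf{V1}}\label{V1}\\
V(r)\to0\text{ as }r\to\infty; \tag{\textbf{V2}}\label{V2}\\
V\text{ is non-increasing}. \tag{\textbf{V3}}\label{V3}
\end{gather}
\item For the even continuous function $W:\R\to\R$:
\begin{gather}
W(s)=O(s^2)\text{ as }s\to0,\quad\text{and}\quad\liminf_{s\to0}W(s)/s^2=0; \tag{\textbf{W1}}\label{W1}\\
\text{for some }q\in(2,2^*),\quad\inf_{s\ge1}W(s)/s^q>-\infty\quad\text{or}\quad\sup_{s\ge1}W(s)/s^q<\infty; \tag{\textbf{W2}}\label{W2}\\
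W(s_0)<0\text{ for some }s_0>0. \tag{\textbf{W3}}\label{W3}
\end{gather}
\end{itemize}

The second part of (\ref{W1}) is a normalization, because adding a multiple of $s^2$ to $W$ changes $J$ on $B_\rho$ by a constant. Condition (\ref{W3}) must be read after this normalization, also in \cite{BB}: for $W(s)=-s^2$ there are no minimizers. Condition (\ref{W2}) only limits the oscillations of $W$. It holds whenever $W$ has constant sign for large $s$, and it follows from the assumptions of \cite{BB} and of \cite{JL}.

Let $H$ be the Hilbert space of the real functions $u=u(|y|,z)$ in $H^1(\R^N)$ with
$$
\|u\|_c^2:=\int_{\R^N}\left(|\nabla u|^2+V(|y|)\,u^2\right)dx<\infty ,
$$
normed by $(\|u\|_c^2+\|u\|_2^2)^{1/2}$. This is the space of \cite{BB}, since $\set{y=0}$ has zero capacity. The natural domain of $J$ is $\D:=\set{u\in H: W(u)\in L^1}$. It contains $H\cap L^\infty$, and it is all of $H$ under the assumptions of \cite{BB}. We set
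$$
J_\rho:=\inf_{\D\cap B_\rho}J .
$$
Let $V_0(r):=\inf_{0<t\le r}V(t)$ be the largest non-increasing minorant of $V$, and let $J^0$, $\D^0$, $J^0_\rho$ be defined with $V_0$ in place of $V$. Under (\ref{V3}) we have $V_0=V$, and the superscript can be ignored. With $\inf\emptyset=\infty$, the two thresholds are
$$
\rho_*:=\inf\set{\rho>0: J_\rho<0},\qquad \rho^*:=\inf\set{\rho>0: J^0_\rho=-\infty}.
$$

\begin{thm}\label{main}
Assume (\ref{V1}), (\ref{V2}), (\ref{W1}), (\ref{W2}), and if $k=N$ assume also (\ref{V3}).
\begin{enumerate}
\item[(i)] If $0<\rho<\rho_*$, then $J_\rho=0$ and it is not achieved. Moreover $\rho_*<\infty$ if and only if (\ref{W3}) holds.
\item[(ii)] If $\rho_*<\rho<\rho^*$, then $J_\rho$ is negative and achieved, and all minimizers are bounded. Every minimizing sequence converges in $H^1(\R^N)$ to a minimizer, up to a subsequence and translations in $z$.
\item[(iii)] If (\ref{V3}) holds and $\rho>\rho^*$, then $J_\rho=-\infty$.
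\end{enumerate}
In particular, under (\ref{V3}), $J_\rho$ is achieved for all large $\rho$ if and only if (\ref{W3}) holds and $J_\rho>-\infty$ for all $\rho$.
\end{thm}

To estimate the thresholds we define, for $\omega>0$,
$$
R(\omega):=\inf\set{r>0: V_0(r)+r^{-2}\le\omega},\qquad \Phi(\omega):=R(\omega)^{k-1}\,\omega^{-d/2},
$$
and $\Phi(0):=\infty$. Up to a constant, $\Phi(\omega)$ is the volume of a ring of radius $R(\omega)$ and thickness $\omega^{-1/2}$. The function $\Phi$ is decreasing, and
\begin{equation}\label{Rlow}
R(\omega)\ge\omega^{-1/2},\qquad \omega^{-N/2}\le\Phi(\omega)\le R(\omega)^N .
\end{equation}
For $s>0$ we put
$$
M_1(s):=s^2\,\Phi\left(\frac{W^-(s)}{s^2}\right),\qquad M_2(s):=s^2\,\Phi\left(\frac{2W^-(s)}{s^2}\right).
$$

\begin{thm}\label{thresholds}
There are $c_0,C_0>0$, depending only on $N$, such that under the assumptions of Theorem \ref{main} the following hold.
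\begin{enumerate}
\item[(i)] $\rho_*^2\ge c_0\inf_{s>0}M_2(s)$ and $(\rho^*)^2\ge c_0\liminf_{s\to\infty}M_2(s)$.
\item[(ii)] Assume (\ref{V3}). If $W\le0$ on $[0,s]$, then $\rho_*^2\le C_0M_1(s)$. If $W(s)/s^2$ is bounded above, then $(\rho^*)^2\le C_0\liminf_{s\to\infty}M_1(s)$.
\item[(iii)] If $0<\rho_*<\rho^*$ and $M_2(s)\to\infty$ as $s\to0$, then $J_{\rho_*}$ is achieved.
\end{enumerate}
\end{thm}

By (i) and (\ref{Rlow}), the condition $W^-(s)=o(s^{2+4/N})$ at infinity gives $\rho^*=\infty$ for every potential. So we recover \cite[Theorem 2.1]{BB}, and for $k<N$ we obtain it without (\ref{V3}). For $k=N$ this is impossible.

\begin{thm}\label{counter}
Let $k=N$. There are a locally bounded $V\ge0$ satisfying (\ref{V2}), and a smooth even $W\le0$ with $W(0)=0$, $W\not\equiv0$ and $|W'(s)|\le C|s|^{\gamma-1}$ for some $\gamma\in(2,2+\frac4N)$, such that $J_\rho$ is not achieved along a sequence $\rho=\rho_j\to\infty$.
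\end{thm}

\begin{remark}
We do not know whether (\ref{W2}) can be omitted. Nor do we decide the case $\rho=\rho^*$, or the case $\rho=\rho_*$ beyond Theorem \ref{thresholds}(iii).
\end{remark}

Since the minimizers are bounded, they solve the equation whatever the growth of $W'$.

\begin{thm}\label{solutions}
In the situation of Theorem \ref{main}(ii), let $W\in C^1$ with $W'(s)=O(|s|)$ as $s\to0$. Then (\ref{ell}) has a bounded non-negative solution $u\in H\cap B_\rho$, in the sense of distributions on $\R^N$, with $\lambda\le2J_\rho/\rho^2<0$.
\end{thm}

\begin{proof}
Let $u$ be a minimizer. Since $J(|u|)=J(u)$, we may take $u\ge0$. For $\varphi\in H\cap L^\infty$, differentiating $J(\rho(u+t\varphi)/\|u+t\varphi\|_2)$ at $t=0$ gives
$$
\int\left(\nabla u\cdot\nabla\varphi+Vu\varphi+W'(u)\varphi-\lambda u\varphi\right)dx=0,\qquad \lambda\rho^2=\frac{d}{dt}J(tu)\Big|_{t=1}.
$$
Averaging over $O(k)$ removes the symmetry requirement on $\varphi$. As in \cite[Theorem 2.3]{BB}, we test with $\eta(n|y|)\varphi$, where $0\le\varphi\in C_0^\infty(\R^N)$ and $\eta(t)=\min\{(t-1)_+,1\}$. Since $k\ge2$, the gradient of $\eta(n|y|)$ is bounded in $L^2_{loc}$, and it is supported in $\set{|y|\le2/n}$. So its contribution tends to zero. The term with $V$ converges by monotone convergence and the others by dominated convergence, which gives the equation on $\R^N$. Finally $J(tu)\ge t^2J_\rho$ for $0<t\le1$ by (\ref{subhom}) below, with equality at $t=1$. Hence $\lambda\rho^2\le2J_\rho$.
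\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

In this section and the next the assumptions of Theorem \ref{main} are in force. We begin with a compactness result for uniformly bounded sequences.

\begin{thm}\label{compact}
Let $\rho>0$ and $e\in\R$ be such that
\begin{equation}\label{hypS}
J(u)\ge e\|u\|_2^2\quad\text{for all $u\in\D$ with $\|u\|_2\le\rho$},
\end{equation}
with strict inequality if $0<\|u\|_2<\rho$. Let $\set{v_n}\subset H$ be bounded in $L^\infty$, with
$$
\|v_n\|_2\to\rho,\qquad\limsup J(v_n)\le e\rho^2,\qquad\liminf\|v_n\|_{2+4/N}>0 .
$$
Then, up to a subsequence and translations in $z$, $v_n\to v$ in $H$, where $v\in\D\cap B_\rho$ and $J(v)=e\rho^2$.
\end{thm}

\begin{proof}
We have $|W(s)|\le Cs^2$ for $|s|\le\sup_n\|v_n\|_\infty$, so $\set{v_n}$ is bounded in $H$. By \cite[Lemma I.1]{Li}, a bounded sequence in $H^1$ whose $L^2$ norms on unit balls tend uniformly to zero tends to zero in $L^{2+4/N}$. So there are unit balls, with centres $(y_n,z_n)$, on which $\int v_n^2\ge c>0$. The points $y_n$ are bounded, for otherwise rotations in $y$ would produce arbitrarily many disjoint balls with this property. After translating in $z$ and passing to a subsequence, $v_n\to v\ne0$ weakly in $H$, in $L^2_{loc}$ and almost everywhere. Let $\mu:=\|v\|_2\in(0,\rho]$.

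Choose $R_n\to\infty$ so slowly that $\int_{|x|<2R_n}|v_n-v|^2\to0$. Then $\int_{R_n<|x|<2R_n}v_n^2\to0$. Take radial functions $\chi_n,\tilde\chi_n\ge0$ with $\chi_n^2+\tilde\chi_n^2=1$ and gradients $O(1/R_n)$, such that $\chi_n=1$ for $|x|\le R_n$ and $\chi_n=0$ for $|x|\ge2R_n$. Then
$$
J(v_n)=J(\chi_nv_n)+J(\tilde\chi_nv_n)+o(1).
$$
Now $\chi_nv_n\to v$ in $L^2$ and weakly in $H$. Hence $\int W(\chi_nv_n)\to\int W(v)$ and $\liminf J(\chi_nv_n)\ge J(v)$. Moreover $\|\tilde\chi_nv_n\|_2^2\to\rho^2-\mu^2<\rho^2$, so (\ref{hypS}) gives
$$
e\rho^2\ge J(v)+e(\rho^2-\mu^2),
$$
that is $J(v)\le e\mu^2$. This forces $\mu=\rho$ and $J(v)=e\rho^2$. Therefore $v_n\to v$ in $L^2$ and $\int W(v_n)\to\int W(v)$. It follows that $\limsup\|v_n\|_c\le\|v\|_c$, and the convergence is strong.
\end{proof}

The next lemmas bring an arbitrary minimizing sequence within the scope of this theorem.

\begin{lem}\label{dilation}
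We have $J_\rho\le0$ for all $\rho$, and $J_\rho<0$ for some $\rho$ if and only if (\ref{W3}) holds. Moreover
\begin{equation}\label{subhom}
J(u)>\frac{J_\rho}{\rho^2}\,\|u\|_2^2\qquad\text{if $u\in\D$ and $0<\|u\|_2<\rho$}.
\end{equation}
Hence $J_\rho/\rho^2$ and $J_\rho$ are non-increasing. The same is true for $J^0$.
\end{lem}

\begin{proof}
Given $\eps>0$, take a cylindrically symmetric $\chi\in C_0^\infty(\set{y\ne0})$, $\chi\not\equiv0$, with $0\le\chi\le1$ and $|\set{0<\chi<1}|\le\eps|\set{\chi=1}|$. Let $s_j\to0^+$ with $W(s_j)/s_j^2\to0$, and choose $L_j\to\infty$ so that $u_j:=s_j\chi(\cdot/L_j)\in B_\rho$. Then $\|u_j\|_c\to0$ by (\ref{V2}), and $\limsup\int W(u_j)\le C\eps\rho^2$ by (\ref{W1}). Thus $J_\rho\le0$. If (\ref{W3}) holds and $\eps$ is small, then $L^{-N}J(s_0\chi(\cdot/L))\to\int W(s_0\chi)<0$ as $L\to\infty$. If (\ref{W3}) fails, then $J\ge0$.

To prove (\ref{subhom}) let $t:=\rho^2/\|u\|_2^2>1$. If $k<N$, the function $u_t:=u(y,t^{-1/(N-k)}z)$ lies in $\D\cap B_\rho$, and
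$$
J(u_t)=tJ(u)-\frac t2\left(1-t^{-2/(N-k)}\right)\|\nabla_zu\|_2^2<tJ(u).
$$
If (\ref{V3}) holds, the function $u_t:=u(t^{-1/N}x)$ lies in $\D\cap B_\rho$, and
\begin{equation}\label{fulldil}
J(u_t)\le tJ(u)-\frac t2\left(1-t^{-2/N}\right)\|\nabla u\|_2^2<tJ(u).
\end{equation}
In both cases $J_\rho<tJ(u)$.
\end{proof}

We denote by $P(u):=\int\left(\frac12Vu^2+W(u)\right)dx$ the potential part of the energy.

\begin{lem}\label{apriori}
If $0<\sigma<\rho^*$, there is $C_\sigma\ge0$ such that for all $u\in\D$ with $\|u\|_2<\sigma$
$$
P(u)\ge-\frac12\left(\frac{\|u\|_2}{\sigma}\right)^{4/N}\|\nabla u\|_2^2-C_\sigma\|u\|_2^2 .
$$
Consequently, if $\rho<\rho^*$, then $J_\rho>-\infty$ and the set $\set{u\in\D:\|u\|_2\le\rho,\ J(u)\le1}$ is bounded in $H^1$.
\end{lem}

\begin{proof}
Apply (\ref{fulldil}) to $J^0$ with $t=\sigma^2/\|u\|_2^2$. Since $V_0\le V$, we obtain
$$
J^0_\sigma\le t\left(\tfrac12t^{-2/N}\|\nabla u\|_2^2+P(u)\right),
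$$
which is the inequality with $C_\sigma=-J^0_\sigma/\sigma^2$. For the last assertion take $\rho<\sigma<\rho^*$.
\end{proof}

\begin{lem}\label{ineq}
Let $\Psi(r,t):=t^{2/N}+(r^{k-1}t)^{2/d}$. There is $K=K(N)\ge1$ such that:
\begin{enumerate}
\item[(a)] if $u\in H^1$ is cylindrically symmetric and $0<\|u\|_2^2\le A$, then
$$
\int u^2\,\Psi\left(|y|,\frac{u^2}{A}\right)dx\le K\left(\frac{\|u\|_2^2}{A}\right)^{2/N}\|\nabla u\|_2^2;
$$
\item[(b)] if $\omega>0$ and $t\,\Phi(\omega)\ge1$, then $\omega\le V_0(r)+\Psi(r,t)$ for all $r>0$;
\item[(c)] if $u\in H$ and $2|\set{u\ne0}|\le\Phi(\omega)$, then $\omega\|u\|_2^2\le2K\|u\|_c^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int|f|^{2+4/n}\le C\left(\int f^2\right)^{2/n}\int|\nabla f|^2
\end{equation}
holds in $\R^n$ for every $n\ge1$, and by reflection in every half-space. Write $u=f(|y|,z)$ and use it with $n=d$ on $\set{(r,z):r>a}$, where $\int f^2\,dr\,dz\le Ca^{1-k}\|u\|_2^2$. We find
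$$
a^{2(k-1)/d}\int_{r>a}|f|^{2+4/d}\,dr\,dz\le C\|u\|_2^{4/d}\int_{r>a}|\nabla f|^2\,dr\,dz .
$$
Multiplying by $a^{k-2}$ and integrating over $a>0$, we get
\begin{equation}\label{wGN}
\int_{\R^N}|y|^{2(k-1)/d}\,|u|^{2+4/d}\,dx\le C\|u\|_2^{4/d}\|\nabla u\|_2^2 .
\end{equation}
Since $d\le N$, (a) follows from (\ref{wGN}) and from (\ref{GN}) with $n=N$.

(b) Let $R=R(\omega)$. If $r\ge R$, then $(r^{k-1}t)^{2/d}\ge\omega$. If $r<R$, then $V_0(r)\ge V_0(r')>\omega-(r')^{-2}$ for all $r'\in[r,R)$. So $V_0(r)\ge\omega-R^{-2}$, and $R^{-2}\le t^{2/N}$ by (\ref{Rlow}).

(c) We may assume $\|u\|_2=1$. The set where $u^2\Phi(\omega)<1$ carries at most half of the mass. On its complement we use (b) with $t=u^2$, multiply by $u^2$ and integrate. By (a) with $A=1$, this gives $\omega/2\le\int Vu^2+K\|\nabla u\|_2^2$.
\end{proof}

\begin{lem}\label{ring}
There is $C_0=C_0(N)$ with the following property. For every $\omega>0$ there is a cylindrically symmetric Lipschitz function $\phi$, with compact support in $\set{y\ne0}$, such that $\nu:=|\set{\phi=1}|$ satisfies
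$$
0<\nu\le\|\phi\|_2^2\le\tfrac54\nu\le C_0\Phi(\omega),
$$
and for all $s>0$
\begin{equation}\label{ringJ}
J^0(s\phi)\le\nu\left(\tfrac34\,\omega s^2+W(s)+\tfrac14\max_{[0,s]}W\right).
\end{equation}
\end{lem}

\begin{proof}
Fix $\Lambda=\Lambda(N)\ge1$ with $3^{k-1}\left((1+1/\Lambda)^d-1\right)\le\frac14$. Let $R_1:=2(\Lambda+1)R(\omega)$, and let $\varrho$ be the distance in $\R^d$ from $(|y|,z)$ to $(R_1,0)$. Define
$$
\phi:=\min\set{1,\ (\Lambda+1-\sqrt\omega\,\varrho)_+}.
$$
By (\ref{Rlow}), on the support of $\phi$ we have $R(\omega)<R_1/2\le|y|\le3R_1/2$. Hence $V_0\le\omega$ there, $\nu\le C\Phi(\omega)$, and $|\set{0<\phi<1}|\le\nu/4$ by the choice of $\Lambda$. Since $|\nabla\phi|^2\le\omega$, we obtain $\int(|\nabla\phi|^2+V_0\phi^2)\le\frac32\omega\nu$, and (\ref{ringJ}) follows.
\end{proof}

The finiteness of the infimum controls $G(s):=\max_{[0,s]}|W|$ along a sequence of levels. This is all the information on the growth of $W$ that we shall need.

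\begin{lem}\label{levels}
Assume $\rho^*>0$ and the second alternative in (\ref{W2}). There are $\delta,C>0$ and a sequence $T_j\to\infty$ such that
\begin{equation}\label{good}
G(8T_j)\,T_j^{-2-2^*\delta}\to0,
\end{equation}
and such that, for all $u\in H$ with $|\set{u\ne0}|$ small enough,
\begin{equation}\label{FK}
\|u\|_2^2\le C\,|\set{u\ne0}|^\delta\,\|u\|_c^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $\omega^{-1/2}\le R(\omega)\le R(1)$ for $\omega\ge1$,
$$
\kappa:=\limsup_{\omega\to\infty}\frac{\log(1/\Phi(\omega))}{\log\omega}\in\left[\frac d2,\frac N2\right].
$$
We have $q-2<2^*-2=\frac2N2^*\le2^*/\kappa$. So we can choose $0<\kappa_1<\kappa<\kappa_2$ with
\begin{equation}\label{kappa}
\max\set{2/\kappa_1,\ q-2}<2^*/\kappa_2 .
\end{equation}
Set $\delta:=1/\kappa_2$. For large $\omega$ we have $\Phi(\omega)\ge\omega^{-\kappa_2}$, and (\ref{FK}) is Lemma \ref{ineq}(c) with $\omega=(2|\set{u\ne0}|)^{-\delta}$.

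Next take $\omega_j\to\infty$ with $\Phi(\omega_j)\le\omega_j^{-\kappa_1}$, and let $\phi_j,\nu_j$ be given by Lemma \ref{ring}. Fix $0<\sigma<\rho^*$ and define $T_j$ by $C_0(8T_j)^2=\sigma^2\omega_j^{\kappa_1}$. For $0<s\le8T_j$ we have $\|s\phi_j\|_2\le\sigma$, so $J^0(s\phi_j)\ge-Cs^2\nu_j$ by Lemma \ref{dilation}. Comparing with (\ref{ringJ}),
$$
-W(s)\le\tfrac34\,\omega_js^2+\tfrac14\max_{[0,s]}W+Cs^2 .
$$
Since $W(s)\le C(1+s^q)$, it follows that $G(8T_j)\le C(T_j^{2+2/\kappa_1}+T_j^q)$. Now (\ref{kappa}) gives (\ref{good}).
\end{proof}

We come to the main step.

\begin{lem}\label{bounded}
Assume $\rho^*>0$. For every $L>0$ there is $T>0$ with the following property. Let $u_n\in\D$ be non-negative, with $\|u_n\|_{H^1}\le L$, and suppose that for some $\eps_n\to0$
\begin{equation}\label{almost}
J(u_n)\le J(v)+\eps_n\qquad\text{for all $v\in\D$ with $0\le v\le u_n$}.
\end{equation}
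Then there are $v_n\in H$ with
$$
0\le v_n\le2T,\qquad\|u_n-v_n\|_{H^1}\to0,\qquad J(v_n)\le J(u_n)+o(1).
$$
\end{lem}

\begin{proof}
We use the iteration lemma of \cite{Sta} in the following form. Let $\beta:[0,T]\to[0,\infty)$ be non-increasing, and suppose that for some $\Gamma,\delta>0$
\begin{equation}\label{stamp}
h^2\beta(\tau+h)\le\Gamma\beta(\tau)^{1+\delta}\quad(0\le\tau<\tau+h\le T),\qquad \Gamma\beta(0)^\delta\le4^{-1-1/\delta}\,T^2 .
\end{equation}
Then $\beta(T)=0$. Indeed, by induction, $\beta(T-2^{-i}T)\le4^{-i/\delta}\beta(0)$.

Below, $T$ is large, $\tau\in[0,T]$, and the constants $C$ do not depend on $n,\tau,T$. We write $u$ for $u_n$. The Sobolev and H\"older inequalities give
\begin{equation}\label{sob}
|\set{u>T}|\le CT^{-2^*},\qquad \|f\|_2^2\le C|\set{f\ne0}|^{2/N}\|\nabla f\|_2^2\quad(f\in H^1).
\end{equation}

\smallskip
\emph{Case 1: $W(s)\ge-Cs^q$ for $s\ge1$.} Let $t:=T+\tau$, $\zeta:=(u-t)_+$ and $\beta_n(\tau):=|\set{u>t}|$. Let $a$ be a minimum point of $W$ on $[0,t]$, so that $W(a)\le0$. Taking $v=\min\{u,a\}$ in (\ref{almost}) we obtain
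$$
\eps_n\ge\int_{u>a}\left(\tfrac12|\nabla u|^2+W(u)-W(a)\right)\ge\tfrac12\|\nabla\zeta\|_2^2-C\int_{u>t}u^q .
$$
On the other hand
\begin{equation}\label{uq}
\int_{u>t}u^q\le CT^q\beta_n(\tau)+C\beta_n(\tau)^{1-q/2^*}L^{q-2}\|\nabla\zeta\|_2^2 .
\end{equation}
For large $T$ the last term can be absorbed, by (\ref{sob}). Hence
\begin{equation}\label{cacc1}
\|\nabla\zeta\|_2^2\le C\left(T^q\beta_n(\tau)+\eps_n\right).
\end{equation}
Moreover $h^2\beta_n(\tau+h)\le\|\zeta\|_2^2\le C\beta_n(\tau)^{2/N}\|\nabla\zeta\|_2^2$. So $\beta:=\limsup_n\beta_n$ satisfies the first condition in (\ref{stamp}) with $\delta=2/N$ and $\Gamma=CT^q$. The second condition holds for large $T$, since $q-2<\frac2N2^*$. We fix such a $T$ and conclude that $\beta_n(T)\to0$. By (\ref{cacc1}) and (\ref{uq}) with $\tau=T$, we get $(u_n-2T)_+\to0$ in $H^1$ and $\int_{u_n>2T}u_n^q\to0$. Then $v_n:=\min\{u_n,2T\}$ has the required properties, because
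$$
J(v_n)-J(u_n)\le\int_{u_n>2T}\left(W(2T)+Cu_n^q\right)\to0 .
$$

\smallskip
\emph{Case 2: $W(s)\le Cs^q$ for $s\ge1$.} We take $T=T_j$ from Lemma \ref{levels}, with $j$ large. Let
$$
a:=T+\tau,\qquad b:=8T-\tau,\qquad S:=\set{a<u<b},\qquad\beta_n(\tau):=|S| .
$$
We split $u=v+w$, where
$$
(v,w):=\begin{cases}(u,\,0)&\text{on }\set{u\le a},\\[1mm]
\left(\dfrac{a(b-u)}{b-a},\ \dfrac{b(u-a)}{b-a}\right)&\text{on }S,\\[3mm]
(0,\,u)&\text{on }\set{u\ge b}.\end{cases}
$$
Both functions are non-negative and belong to $\D$. Since $b\ge3a$, on $\set{u>a}$ we have $|\nabla v|\le\frac12|\nabla u|$ and $|\nabla w|\le\frac32|\nabla u|$. The function $\zeta:=(\min\{u-a,b-u\})_+$ vanishes outside $S$ and satisfies $vw\ge\frac ab\zeta^2\ge\frac18\zeta^2$.

By (\ref{sob}), $\|w\|_2^2\le CT^{2-2^*}\|\nabla w\|_2^2$, and $\|\nabla w\|_2\le\frac32L$. So, for large $T$, Lemma \ref{apriori} with any fixed $\sigma\in(0,\rho^*)$ gives
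$$
P(w)\ge-\frac1{18}\|\nabla w\|_2^2\ge-\frac18\int_{u>a}|\nabla u|^2 .
$$
Using $v$ in (\ref{almost}), we now find
\begin{align*}
\eps_n\ge J(u)-J(v)&=\frac12\int_{u>a}\left(|\nabla u|^2-|\nabla v|^2\right)+P(w)\\
&\qquad+\int_S\left(Vvw+W(u)-W(v)-W(w)\right)\\
&\ge\frac14\int_{u>a}|\nabla u|^2+\frac18\int V\zeta^2-3G(8T)\beta_n(\tau).
\end{align*}
Therefore
\begin{equation}\label{cacc2}
\|\zeta\|_c^2\le\int_{u>a}|\nabla u|^2+\int V\zeta^2\le24\,G(8T)\beta_n(\tau)+8\eps_n .
\end{equation}
By (\ref{FK}), $h^2\beta_n(\tau+h)\le\|\zeta\|_2^2\le C\beta_n(\tau)^\delta\|\zeta\|_c^2$. So $\beta:=\limsup_n\beta_n$ satisfies the first condition in (\ref{stamp}) with $\Gamma=C(1+G(8T))$. The second condition holds for large $j$, by (\ref{sob}) and (\ref{good}). We fix such a $j$ and conclude that $\beta_n(T)\to0$.

Let $v_n,w_n$ be the functions corresponding to $\tau=T$. Then $0\le v_n\le2T$, and $w_n\to0$ in $H^1$ by (\ref{cacc2}) and (\ref{sob}). The lower bound for $J(u)-J(v)$ gives $J(v_n)\le J(u_n)+3G(8T)\beta_n(T)$, which completes the proof.
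\end{proof}

\begin{remark}\label{unif}
By Lemma \ref{dilation}, $J(v)\ge J_\rho$ whenever $\|v\|_2\le\rho$. So non-negative minimizing sequences for a finite $J_\rho$ satisfy (\ref{almost}). Taking constant sequences we see that, if $\rho^*>0$, every minimizer $u$ with $\|u\|_{H^1}\le L$ satisfies $|u|\le2T$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
If $\rho<\rho'<\rho_*$, then $J_\rho=J_{\rho'}=0$, and (\ref{subhom}) for $\rho'$ gives $J>0$ on $\D\cap B_\rho$. The rest of (i), as well as (iii), is contained in Lemma \ref{dilation}.

Let $\rho_*<\rho<\rho^*$, so that $-\infty<J_\rho<0$, and let $\set{u_n}$ be a minimizing sequence. Then $\set{|u_n|}$ is also minimizing, and it is bounded in $H^1$ by Lemma \ref{apriori}. Let $\set{v_n}$ be the sequence associated with it by Lemma \ref{bounded}. By (\ref{W1}), for every $\eps>0$ we have $W^-(s)\le\eps s^2+C_\eps s^{2+4/N}$ on $[0,2T]$. Since $\limsup J(v_n)\le J_\rho<0$, it follows that $\liminf\|v_n\|_{2+4/N}>0$. By (\ref{subhom}), Theorem \ref{compact} applies with $e=J_\rho/\rho^2$. Hence, up to a subsequence and translations, $|u_n|$ converges in $H^1$ to a minimizer $v$.

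Along a further subsequence $u_n\to u$ weakly in $H^1$ and almost everywhere, with $|u|=v$. Thus $u$ is a minimizer and $\|u_n\|_{H^1}\to\|u\|_{H^1}$, so the convergence is strong. All minimizers are bounded by Remark \ref{unif}.
\end{proof}

\section{Proof of Theorem \ref{thresholds}}\label{proof2}

Let $c_0:=(2K)^{-N/2}$, and let $C_0$ be the constant of Lemma \ref{ring}.

\begin{lem}\label{lower}
If $A>0$, $u\in\D^0$ and $\|u\|_2^2\le c_0A$, then
$$
J^0(u)\ge\frac14\|\nabla u\|_2^2-\int_{\set{u\ne0,\ M_2(|u|)<A}}W^-(u)\,dx .
$$
\end{lem}

\begin{proof}
If $M_2(s)\ge A$, then for all $r>0$
$$
\tfrac12V_0(r)s^2+W(s)\ge-\tfrac12s^2\,\Psi(r,s^2/A).
$$
This is trivial if $W(s)\ge0$, and otherwise it is Lemma \ref{ineq}(b) with $\omega=2W^-(s)/s^2$ and $t=s^2/A$. We integrate and use Lemma \ref{ineq}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thresholds}]
(i) If $A<\inf M_2$, the integral in Lemma \ref{lower} vanishes, and $J\ge J^0$ gives $\rho_*^2\ge c_0A$. If $A<\liminf_{s\to\infty}M_2(s)$, the integral involves only a bounded range of values of $u$. It is then at most $C\|u\|_2^2$, and $(\rho^*)^2\ge c_0A$.

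(ii) If $W(s)\ge0$ then $M_1(s)=\infty$, so we consider only those $s$ with $W(s)<0$. Lemma \ref{ring} with $\omega=W^-(s)/s^2$ gives
$$
\|s\phi\|_2^2\le C_0M_1(s),\qquad J(s\phi)\le-\frac\nu4\left(\omega s^2-\max_{[0,s]}W\right).
$$
The first assertion follows at once. For the second, let $s_j\to\infty$ with $M_1(s_j)\le A$. Then $\Phi(\omega_j)\to0$, so $\omega_j\to\infty$. Since $\max_{[0,s]}W\le Cs^2$, we get $J(s_j\phi_j)/\|s_j\phi_j\|_2^2\to-\infty$. By Lemma \ref{dilation}, $J_\rho=-\infty$ for $\rho^2=C_0A$.

(iii) Let $\rho_n\in(\rho_*,\rho^*)$ decrease to $\rho_*$, and let $u_n\ge0$ be minimizers for $J_{\rho_n}$. Then $J(u_n)<0$ and $J(u_n)\le J_{\rho_*}$. The sequence is bounded in $H^1$ by Lemma \ref{apriori}, and in $L^\infty$ by Remark \ref{unif}. Take $A:=\rho_1^2/c_0$ and $s_1>0$ such that $M_2\ge A$ on $(0,2s_1]$. By Lemma \ref{lower} and (\ref{GN}),
$$
0>\frac14\|\nabla u_n\|_2^2-C\int(u_n-s_1)_+^{2+4/N}\ge\left(\frac14-C\|(u_n-s_1)_+\|_2^{4/N}\right)\|\nabla u_n\|_2^2 .
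$$
So $\|(u_n-s_1)_+\|_2$ is bounded away from zero, and then so is $\|u_n\|_{2+4/N}$. Theorem \ref{compact} with $\rho=\rho_*$ and $e=J_{\rho_*}/\rho_*^2$ yields a minimizer.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{proof3}

Here $k=N$ and all functions are radial. We build a sequence of wells of $V$ shrinking to the origin. Each well holds a large and almost exactly determined mass, and a small excess escapes to infinity.

Fix $\kappa\in(\frac4{N+2},\frac4N)$ and $\gamma:=2+\kappa$. We call a pair $(V,W)$ \emph{admissible} if
\begin{itemize}
\item $V\ge0$ is measurable and locally bounded on $(0,\infty)$, and $V(r)=2N/r^2$ for $r\ge1$;
\item $W$ is even and continuous, $W=0$ on $[-1,1]$, and $-|t|^\gamma\le W(t)\le0$.
\end{itemize}
Then $|W(t)|\le|t|^{2+4/N}$. So by (\ref{GN}) there is $\delta>0$, independent of the pair, such that
\begin{equation}\label{smallmass}
\int|W(u)|\,dx\le\frac14\|\nabla u\|_2^2\qquad\text{if }\|u\|_2^2\le2\delta .
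\end{equation}

\begin{lem}\label{tail}
For an admissible pair, $J(v)\ge J_\rho$ for all $v\in H$ with $\|v\|_2\le\rho$. If $u\ge0$ is a minimizer for $J_\rho$, $R\ge1$, and $u<1$ for $|x|\ge R$, then $u\le(R/|x|)^N$ for $|x|\ge R$.
\end{lem}

\begin{proof}
Since $J$ is continuous on $H$, we may assume that $v$ has compact support. The missing mass can be supplied by a function with disjoint support, bounded by $1$, and with arbitrarily small norm $\|\cdot\|_c$. This proves the first assertion.

The function $\psi:=(R/|x|)^N$ solves $-\Delta\psi+V\psi=0$ for $|x|>R$. Let $\xi:=(u-\psi)_+$ there, and $\xi:=0$ elsewhere. Testing the equation with $\xi$ and using $W=0$ on $[0,1]$, we find $J(u)-J(u-\xi)=\frac12\|\xi\|_c^2$. By the first assertion, $\xi=0$.
\end{proof}

Fix $w\in C_0^\infty((1,2))$ with $-1\le w\le0$ and $w\not\equiv0$, and set $W_s(t):=s^\gamma w(|t|/s)$.

\begin{lem}\label{well}
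There are $\Lambda,c,\nu>0$ with the following property. Let $r_s:=\Lambda s^{-\kappa/2}$ and $m_s:=\nu s^{2-N\kappa/2}$. Let $X_s$ be the space of radial functions in $H^1_0(\set{|x|<r_s})$, and
$$
E_s(v):=\int\left(\tfrac12|\nabla v|^2+cs^\kappa v^2+W_s(v)\right)dx,\qquad e_s:=\min_{X_s}E_s .
$$
Then $e_s$ is attained at a function of mass $m_s$. Moreover, for every $\ell>0$ and all $s$ large enough,
$$
E_s(v)\ge e_s+\ell\,\big|\|v\|_2^2-m_s\big|-\tfrac12\qquad\forall\,v\in X_s .
$$
\end{lem}

\begin{proof}
Let $g(c)$ denote $e_1$ as a function of $c\ge0$. The minimum exists by the direct method, and $g$ is concave. If $\Lambda$ is large, then $g(c)<0$ for all small $c$. A concave function has a second order Taylor expansion at almost every point, and we fix such a point $c>0$ with $g(c)<0$. Let $\nu>0$ be the mass of a corresponding minimizer. Since $g(c+h)\le g(c)+h\nu$, we have $g'(c)=\nu$. Hence, for $f\in X_1$ and $|h|$ small,
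$$
E_1(f)\ge g(c+h)-h\|f\|_2^2\ge e_1+h\left(\nu-\|f\|_2^2\right)-Ch^2 .
$$
For $v=sf(s^{\kappa/2}\,\cdot)$ and $\eta:=s^{2-N\kappa/2}$ we have $\|v\|_2^2=\eta\|f\|_2^2$ and $E_s(v)=s^\kappa\eta E_1(f)$. Taking $h=\pm\ell s^{-\kappa}$, we obtain the inequality with the error $C\ell^2s^{2-(N+2)\kappa/2}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We argue by induction. Suppose that $V$ has been defined on $[\eps,\infty)$, and that $\bar W$ is a finite sum of functions $W_{s_i}$, $s_i>1$, with disjoint supports contained in $[-1/\eps,1/\eps]$. At the start $\eps=1$, $V=2N/r^2$ and $\bar W=0$.

Let $s>1/\eps$ be large, with $r_s<\eps$, and put $\rho^2:=m_s+\delta$. Denote by $J_\infty$ the functional (\ref{func}) with nonlinear term $W_\infty:=\bar W+W_s$, and with potential $2cs^\kappa$ on $(0,r_s)$ and $V$ on $[\eps,\infty)$. It acts on functions that vanish for $r_s\le|x|\le\eps$. Let $\ell:=3\eps^{-\kappa}+2/\delta$. Since $\bar W$ is bounded and $r_s\to0$, for large $s$ Lemma \ref{well} gives
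\begin{equation}\label{inner}
J_\infty(v)\ge e_s+\ell\,\big|\|v\|_2^2-m_s\big|-1\qquad\forall\,v\in X_s .
\end{equation}
If instead $v=0$ for $|x|\le\eps$ and $\|v\|_2\le\rho$, then (\ref{wGN}) with $d=1$ gives
$$
\int|W_s(v)|\le s^{\gamma-6}\int v^6\le C_\eps\,s^{\kappa-4}\rho^4\|\nabla v\|_2^2 .
$$
Here $s^{\kappa-4}\rho^4=O(s^{-(N-1)\kappa})$. Since $\bar W(t)\ge-\eps^{-\kappa}t^2$, for large $s$ all such $v$ satisfy
\begin{equation}\label{outer}
J_\infty(v)\ge-\eps^{-\kappa}\|v\|_2^2 .
\end{equation}
We fix $s$ so that (\ref{inner}) and (\ref{outer}) hold.

\smallskip
\emph{Claim. If $n$ is large enough, $J_\rho$ is not achieved for any admissible pair whose nonlinear term equals $W_\infty$ on $[-n,n]$, and whose potential equals $2cs^\kappa$ on $[1/n,r_s)$, $n$ on $[r_s,\eps)$, and $V$ on $[\eps,\infty)$.}

Suppose not. Then for infinitely many $n$ there are such pairs $(V_n,W_n)$, with functionals $J_n$ and minimizers $u_n\ge0$. Let
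$$
e^*:=\inf\set{J_\infty(v):v\in X_s,\ \|v\|_2\le\rho}.
$$
Since $\bar W\le0$, Lemma \ref{well} gives $e^*\le e_s$. Smooth functions with compact support in $\set{0<|x|<r_s}$ are dense in $X_s$, and on each of them $J_n=J_\infty$ for large $n$. So $\limsup J_n(u_n)\le e^*$ by Lemma \ref{tail}.

Since $\gamma<2+\frac4N$, the Gagliardo--Nirenberg inequality shows that $\|u_n\|_{H^1}$ and $\int V_nu_n^2$ are bounded. We recall from \cite{St} that radial functions satisfy $|u(x)|\le C|x|^{(1-N)/2}\|u\|_{H^1}$ for $|x|\ge1$. Hence Lemma \ref{tail} applies with $R$ independent of $n$, and the $u_n$ have uniformly small tails in $L^2$. Along a subsequence, $u_n\to u$ weakly in $H^1$, almost everywhere, and strongly in $L^2$ and $L^\gamma$. In particular $\|u\|_2=\rho$, and $u=0$ for $r_s\le|x|\le\eps$. By dominated convergence $\int W_n(u_n)\to\int W_\infty(u)$, and lower semicontinuity gives $J_\infty(u)\le e^*$.

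Write $u=u'+u''$, with $u'\in X_s$ and $u''=0$ for $|x|\le\eps$, and let $\theta:=\big|\|u'\|_2^2-m_s\big|$. Then $\|u''\|_2^2\le\theta+\delta$, and (\ref{inner}), (\ref{outer}) give
$$
0\ge J_\infty(u)-e_s\ge\ell\theta-1-\eps^{-\kappa}(\theta+\delta).
$$
By the choice of $\ell$ this means $\theta\le\delta/2$. So (\ref{smallmass}) applies to $u''$, and
$$
e^*\ge J_\infty(u')+J_\infty(u'')\ge e^*+\tfrac14\|\nabla u''\|_2^2 .
$$
Thus $u''=0$ and $\|u\|_2^2\le m_s+\delta/2<\rho^2$. This contradiction proves the claim.

\smallskip
Fix $n>\max\{2s,1/r_s\}$ as in the claim, and extend $V$ to $[1/n,\infty)$ as described there. Then repeat the construction with $1/n$ and $W_\infty$ in place of $\eps$ and $\bar W$. In the limit we obtain an admissible pair, with $W=\sum_jW_{s_j}$ smooth and $|W'(t)|\le C|t|^{\gamma-1}$. The claim of every step applies to this pair. Hence $J_{\rho_j}$ is not achieved for $\rho_j^2=m_{s_j}+\delta$, and $\rho_j\to\infty$ because $\kappa<4/N$.
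\end{proof}

\section{Application to power-like terms and vortices}\label{appl}

We show first that the exponent $p_\alpha$ in (\ref{palpha}) is the optimal one. It is increasing in $\alpha$, and $p_2=2+\frac4N$.

\begin{thm}\label{powerV}
Let the assumptions of Theorem \ref{main} and (\ref{W3}) hold, and let $\alpha\ge2$. Consider the condition
\begin{equation}\label{optimal}
W^-(s)=o(s^{p_\alpha})\qquad\text{as }s\to\infty .
\end{equation}
\begin{enumerate}
\item[(i)] If $\liminf_{r\to0}r^\alpha V(r)>0$ and (\ref{optimal}) holds, then $J_\rho$ is achieved for every $\rho>\rho_*$.
\item[(ii)] If (\ref{V3}) holds, $\limsup_{r\to0}r^\alpha V(r)<\infty$, $W(s)/s^2$ is bounded above, and (\ref{optimal}) fails, then $J_\rho=-\infty$ for all large $\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\kappa:=\frac{k-1}\alpha+\frac d2=\frac2{p_\alpha-2}$. In (i) we have $\Phi(\omega)\ge c\,\omega^{-\kappa}$ for large $\omega$. So for every $\eps>0$ and all large $s$,
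$$
M_2(s)\ge s^2\Phi(\eps s^{p_\alpha-2})\ge c\,\eps^{-\kappa},
$$
and $\rho^*=\infty$ by Theorem \ref{thresholds}. In (ii) we have $\Phi(\omega)\le C\omega^{-\kappa}$ for large $\omega$. Hence $M_1$ is bounded along any sequence $s_j\to\infty$ with $W^-(s_j)\ge\eps s_j^{p_\alpha}$, and $\rho^*<\infty$. In both cases we conclude by Theorem \ref{main}.
\end{proof}

For a pure power we can characterize the admissible potentials in the whole class of \cite{BB}.

\begin{thm}\label{powerW}
Assume (\ref{V1})--(\ref{V3}), and let $W(s)=-|s|^p/p$ with $p>2$. If $p\ge2+\frac4d$, then $J_\rho=-\infty$ for all $\rho$. If $p<2+\frac4d$, set
$$
a:=\frac{2(k-1)(p-2)}{4-d(p-2)},\qquad Q(r):=r^{a}\left(V(r)+r^{-2}\right).
$$
\begin{enumerate}
\item[(i)] $J_\rho$ is achieved for all large $\rho$ if and only if $\lim_{r\to0}Q(r)=\infty$.
\item[(ii)] $J_\rho$ is achieved for all $\rho>0$ if and only if $\lim_{r\to0}Q(r)=\infty$ and $\liminf_{r\to\infty}Q(r)=0$.
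\item[(iii)] If $Q(r)\to\infty$ both as $r\to0$ and as $r\to\infty$, then $0<\rho_*<\infty$, and $J_\rho$ is achieved if and only if $\rho\ge\rho_*$.
\end{enumerate}
\end{thm}

\begin{proof}
For $i=1,2$ and $\omega=i\,s^{p-2}/p$, the number $M_i(s)$ is a constant multiple of
$$
\mu(\omega):=\omega^{\frac2{p-2}-\frac d2}\,R(\omega)^{k-1}.
$$
By Theorem \ref{thresholds}, $\rho_*^2$ is comparable to $\inf\mu$, and $(\rho^*)^2$ is comparable to $\liminf_{\omega\to\infty}\mu$. Since $R(\omega)\to0$ as $\omega\to\infty$, we get $\rho^*=0$ for $p\ge2+\frac4d$.

For smaller $p$ we have $\mu(\omega)=(\omega R(\omega)^a)^{(k-1)/a}$. Given $A>0$, let $r=(A/\omega)^{1/a}$. If $Q(r)>A$, then $R(\omega)\ge r$, that is $\omega R(\omega)^a\ge A$. If $Q(r)\le A$, then $R(\omega)\le r$, that is $\omega R(\omega)^a\le A$. Hence
$$
\liminf_{\omega\to\infty}\omega R(\omega)^a=\liminf_{r\to0}Q(r),\qquad\liminf_{\omega\to0}\omega R(\omega)^a=\liminf_{r\to\infty}Q(r).
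$$
Moreover $\mu$ is bounded away from zero on compact subsets of $(0,\infty)$. The three assertions now follow from Theorems \ref{main} and \ref{thresholds}.
\end{proof}

\begin{remark}
Let $V(r)=\ell^2r^{-2}+r^{-\alpha}$ with $\alpha>0$ and $\ell\ge0$. For $k=2$ and integer $\ell\ne0$ this is the potential of a vortex. Since $a<\alpha$ is equivalent to $p<p_\alpha$, Theorem \ref{powerW} gives ground states for all large masses exactly when $p<\max\{p_2,p_\alpha\}$, and for all masses exactly when $p<\min\{p_2,p_\alpha\}$. For $p$ strictly between the two exponents, the masses of the ground states form a closed half-line. Here are three instances.
\begin{itemize}
\item For vortices in $\R^3$ we have $p_\alpha=2+\frac{2\alpha}{\alpha+1}$. With $\alpha=1$, every mass is attained if and only if $p<3$.
\item For $N=k=3$, the cubic equation ($p=4$) has radial global minimizers of every large mass if and only if $\alpha>4$.
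\item For $k\ge4$ and $\alpha>\frac{2(k-1)}{k-3}$ we have $p_\alpha>2^*$, so there are global minimizers for Sobolev critical and supercritical powers.
\end{itemize}
\end{remark}

\end{document}
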